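# An optimal interpolating formula for the $0\nu\beta\beta$-decay half-life with arbitrary neutrino masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nuclear matrix element (NME) of $0\nu\beta\beta$-decay at arbitrary neutrino mass is usually taken from a monopole formula or from a fit, neither of which has an error bound. We extend the monopole formula to a sequence of formulas that also use the NME at $N$ reference masses, and we derive their error exactly. Neither closure nor a definite sign of the momentum distribution is assumed. The error bound of the monopole is multiplied by a known factor, the same for all isotopes and nuclear models. Between 20 MeV and 2 GeV this factor is at most 0.148 for $N=4$ and 0.0055 for $N=8$. We prove that no formula with $N$ additional, continuously determined parameters, linear or nonlinear, can guarantee a smaller factor. On the whole mass axis the optimal error is of exact order $e^{-\pi\sqrt{N/2}}$ for a class of NMEs containing the conventional models, and our formula attains it. As a consequence, the half-lives of all isotopes depend on the neutrino spectrum, to controlled accuracy, through the same $N+2$ parameters per chirality.

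## I. Introduction

Neutrinoless double beta ($0\nu\beta\beta$) decay can be mediated by Majorana neutrinos of any mass $m$. Interpreting a half-life therefore requires a whole function $M(m)$ for each isotope, while most nuclear calculations supply only its light and heavy limits. The two limits are commonly joined by a monopole [1]. Babič, Kovalenko, Krivoruchenko and Šimkovic [2] estimated its accuracy at 30% and observed that its scale hardly varies among isotopes. They concluded that the light and heavy mechanisms cannot be told apart by comparing isotopes. The conditions for separating the two were analyzed further in Ref. [3].

Later work added Padé forms [4] and direct calculations at finite mass [5–7]. Dekens et al. [6,7] fitted shell-model results to a few percent with

$$M(m)=\frac{M(0)}{1+m/m_a+(m/m_b)^2}.\tag{1}$$

They also showed that the monopole can miss the rate by orders of magnitude in seesaw models with light sterile neutrinos. Hard-neutrino exchange was treated in Ref. [8]; see Ref. [9] for a review. To our knowledge, none of these interpolations has a proven error bound, and it was not known what accuracy a given number of nuclear inputs allows. In the present paper we settle both questions.

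Our tools come from approximation theory. The kernel identity (10) below is an instance of the skeleton approximation of the Cauchy kernel [10,11]. With Zolotarev's nodes, Moussa [11] proved it optimal among separable, that is linear, approximations. Related bounds for rational interpolants with positive spectral functions appear in Ref. [12], and optimal sampling formulas for weighted Hardy spaces in Ref. [13]. The use of total positivity and of the Borsuk–Ulam theorem for lower bounds follows the theory of $n$-widths [14]. Our contributions are the formula with exact light and heavy limits, its error for general NMEs, and the matching lower bounds for nonlinear formulas. The last are what is needed to cover fits such as Eq. (1).

## II. The neutrino mass mechanism and its spectral representation

We adopt the setting of Ref. [2], with left- and right-handed currents of relative strength $\lambda$:

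$$[T^{0\nu}_{1/2}]^{-1}=G^{0\nu}g_A^4m_p^2\left(|\mathcal A_L|^2+\lambda^2|\mathcal A_R|^2\right),\qquad \mathcal A_{L,R}=\sum_k\xi^{L,R}_k\,M(m_k).\tag{2}$$

The sum runs over all mass eigenstates, and $\xi_k^{L,R}$ is $m_k$ times the square of the relevant mixing element. After the angular integration the NME reads

$$M(m)=\sum_n\int_0^\infty\frac{p^2\,\varphi_n(p)\,dp}{\omega(\omega+\Delta_n)},\qquad \omega=\sqrt{p^2+m^2}.\tag{3}$$

Here $\Delta_n=E_n-(E_I+E_F)/2\ge0$. The real function $\varphi_n$ is proportional to the product of the two current matrix elements through the intermediate state $n$. Closure corresponds to a single term, and the leading long-range potential of chiral effective field theory to $\Delta=0$.

We assume that $\sum_n\int(\Lambda^2+p^2)|\varphi_n|\,dp$ is finite, where $\Lambda$ is any fixed momentum scale. This holds for every wave function if the currents are one-body operators with dipole form factors. Indeed, each current is a sum of $A$ bounded operators of norm $O(p^{-3})$. The Cauchy–Schwarz inequality over the orthonormal states $n$ then gives

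$$\sum_n|\varphi_n(p)|\le \frac{W}{(1+p^2/\Lambda^2)^2},\tag{4}$$

with a constant $W$ independent of the wave functions.

For $\Delta>0$ one has

$$\frac1{\omega(\omega+\Delta)}=\int_0^\infty\frac{2\Delta\,dk}{\pi(k^2+\Delta^2)}\;\frac1{k^2+p^2+m^2}.$$

The first factor is a probability distribution in the Euclidean energy $k$, concentrated at $k=0$ when $\Delta=0$. Collecting all contributions with the same $Q=\sqrt{k^2+p^2}$, we obtain

$$M(m)=\int_0^\infty\frac{d\sigma(Q)}{Q^2+m^2},\qquad \|\sigma\|\equiv\int\Big(1+\frac{\Lambda^2}{Q^2}\Big)|d\sigma|<\infty.\tag{5}$$

The norm is finite because $Q\ge p$. All nuclear structure, including the intermediate energies, resides in the measure $\sigma$, which may change sign. The light and heavy NMEs are, up to conventional factors,

$$M_0=M(0)=\int \frac{d\sigma}{Q^2},\qquad M_\infty=\lim_{m\to\infty}m^2M(m)=\int d\sigma .$$

The parameter of Ref. [2] is $\langle p^2\rangle=M_\infty/M_0$.

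## III. Interpolating formula with controlled error

### A. The formula and its exact error

We start from

$$F_0(m)=\frac{\Lambda^4M_0+m^2M_\infty}{(m^2+\Lambda^2)^2}.$$

For $\Lambda^2=\langle p^2\rangle$ this is the monopole $M_\infty/(\langle p^2\rangle+m^2)$. Inserting Eq. (5) and using a common denominator gives its error,

$$E(m)\equiv F_0(m)-M(m)=g(m)\int\frac{(Q^2-\Lambda^2)^2}{Q^2(Q^2+m^2)}\,d\sigma,\qquad g(m)=\frac{m^2}{(m^2+\Lambda^2)^2}.\tag{6}$$

We write $\bar E(m)$ for the same expression with $|d\sigma|$ in place of $d\sigma$. If $\sigma\ge0$, then $\bar E=E$ and the monopole overestimates the NME at every mass.

Choose reference masses $0<\mu_1<\dots<\mu_N$ and define

$$B(m)=\prod_{j=1}^N\frac{\mu_j-m}{\mu_j+m},\qquad \epsilon(m)=\frac{2B(m)}{1+B(m)^2},\qquad \theta(Q)=2\sum_{j=1}^N\arctan\frac Q{\mu_j},$$

$$\ell_j(m)=\frac{\rho_j\,\epsilon(m)}{\mu_j^2-m^2},\qquad \rho_j=2\mu_j^2\prod_{i\ne j}\frac{\mu_i+\mu_j}{\mu_i-\mu_j}.$$

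The interpolating formula is

$$\boxed{\,F_N(m)=F_0(m)-\sum_{j=1}^N\ell_j(m)\,\frac{g(m)}{g(\mu_j)}\,\big[F_0(\mu_j)-M(\mu_j)\big]\,}\tag{7}$$

It is linear in the $N+2$ inputs $M_0,M(\mu_1),\dots,M(\mu_N),M_\infty$, and nothing in it is fitted.

**Result 1.** *For every NME of the form (5) and every $m>0$,*

$$F_N(m)-M(m)=\epsilon(m)\,g(m)\int\frac{(Q^2-\Lambda^2)^2\cos\theta(Q)}{Q^2(Q^2+m^2)}\,d\sigma,\tag{8}$$

*and therefore*

$$|F_N(m)-M(m)|\le|\epsilon(m)|\,\bar E(m).\tag{9}$$

To prove this, note that $B(-m)=1/B(m)$. Hence $1/\epsilon=(B+1/B)/2$ is a rational function of $m^2$ with simple poles at $\mu_j^2$:

$$\frac1{\epsilon(m)}=(-1)^N+\sum_j\frac{\rho_j}{\mu_j^2-m^2}.$$

At $m=iQ$ the left side equals $\cos\theta(Q)$, because $B(iQ)=e^{-i\theta(Q)}$. Subtracting the two expansions and multiplying by $\epsilon(m)/(Q^2+m^2)$ gives

$$\frac1{Q^2+m^2}-\sum_j\frac{\ell_j(m)}{Q^2+\mu_j^2}=\frac{\epsilon(m)\cos\theta(Q)}{Q^2+m^2}.\tag{10}$$

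Integration against $g(m)(Q^2-\Lambda^2)^2Q^{-2}d\sigma$ yields Eq. (8).

Since $|\epsilon|\le1$, the bound (9) is never worse than that of the monopole. The formula is exact at each $\mu_j$. It also has the exact light and heavy limits, since $\bar E\to0$ as $m\to0$ and $m^2\bar E\to0$ as $m\to\infty$. The only nuclear quantity in the bound is $\bar E$, which does not depend on $N$ or on the reference masses.

### B. Optimal accuracy in a mass interval

To cover $a\le m\le b$ we take Zolotarev's points

$$\mu_j=b\,\mathrm{dn}\!\left[\Big(1-\frac{j-1/2}{N}\Big)K(\kappa),\,\kappa\right],\qquad \kappa^2=1-a^2/b^2,\tag{11}$$

where dn is the Jacobi function and $K$ the complete elliptic integral. We use two known facts about them (Ref. [15]; see also Sec. 3.1 of Ref. [11]). First, $B$ attains its maximum modulus $\beta_N$ on $[a,b]$, with alternating signs, at $N+1$ points $a=t_0<\dots<t_N=b$. Second, $\beta_N\le2\exp[-\pi^2N/(2\ln(4b/a))]$. Consequently

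$$\epsilon_N\equiv\max_{a\le m\le b}|\epsilon(m)|=\frac{2\beta_N}{1+\beta_N^2}\le4\exp\left[-\frac{\pi^2N}{2\ln(4b/a)}\right].\tag{12}$$

When $N$ is a power of two, the classical doubling rule replaces the elliptic functions. For $N=1$ one has $\mu_1=\sqrt{ab}$ and $\epsilon_1=(b-a)/(b+a)$. The $2N$ points for $[a,b]$ are $h\pm\sqrt{h^2-ab}$, where $h$ runs over the $N$ points for $[\sqrt{ab},(a+b)/2]$, and the two sets give the same maximum error. Table I follows from this rule.

**Table I.** The optimal factor $\epsilon_N$.

| $b/a$ | $N=1$ | $N=2$ | $N=4$ | $N=8$ | $N=16$ |
|---|---|---|---|---|---|
| $10$ | 0.818 | 0.270 | 0.0189 | $8.9\times10^{-5}$ | $2.0\times10^{-9}$ |
| $10^2$ | 0.980 | 0.669 | 0.148 | $5.5\times10^{-3}$ | $7.6\times10^{-6}$ |
| $10^3$ | 0.998 | 0.881 | 0.358 | 0.0343 | $2.9\times10^{-4}$ |

For the interval from 20 MeV to 2 GeV and $N=4$, the reference masses are 25.9, 95.6, 418.5 and 1546 MeV. Suppose that $\sigma\ge0$ and that the monopole is off by at most 25%, the size reported in Ref. [2] for $^{76}$Ge. In this interval Eq. (9) then guarantees 3.7% for $N=4$ and 0.14% for $N=8$. If $\sigma$ changes sign, the 25% must be replaced by the maximum of $\bar E/|M|$.

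One might hope to do better with nonlinear fits, or with inputs such as slopes and moments. We call an **$N$-parameter formula** any rule that does two things:

1. It extracts from the NME the numbers $M_0$, $M_\infty$ and $N$ further real numbers $c_1,\dots,c_N$ that depend continuously on $\sigma$ in the norm (5).
2. It returns a function $G(m)$ determined in an arbitrary way by these numbers.

Equation (7) is such a rule. So is any Padé form or fit whose parameters vary continuously with the NME.

**Result 2.** *Suppose an $N$-parameter formula satisfies $|G(m)-M(m)|\le\gamma\,E(m)$ on $[a,b]$ for all positive measures $\sigma$ with $\langle p^2\rangle=\Lambda^2$. Then $\gamma\ge\epsilon_N$.*

The proof is in Appendix A. Equation (7) with the masses (11) attains $\gamma=\epsilon_N$, so Table I gives the exact optimum. Neither nonlinearity nor prior knowledge that $\sigma$ is positive can lower it. This is a statement about guarantees: a fit may be more accurate for one particular nucleus.

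### C. Optimal accuracy for all masses

Set $\Lambda=1$, and let $\mathcal C$ be the class of NMEs (3) that obey Eq. (4) and $0\le\Delta_n\le1$. For suitable $W$ and $\Lambda$ it contains any calculation with the currents of Sec. II and bounded intermediate energies. Since $M$ falls as $m^{-2}$, we measure the error of a formula by

$$e(G)=\sup_{M\in\mathcal C}\ \sup_{m>0}\ (1+m^2)\,|G(m)-M(m)|.$$

**Result 3.** *Let $N\ge1$. Every $N$-parameter formula obeys*

$$e(G)\ge\frac{\pi W}{16}\,e^{-\pi\sqrt{N/2}}.\tag{13}$$

*For any reference masses and any $M\in\mathcal C$, Eq. (7) obeys*

$$(1+m^2)\,|F_N(m)-M(m)|\le\frac{3\pi W}{4}\,\frac{m\,|\epsilon(m)|}{1+m^2}.\tag{14}$$

*The reference masses can be chosen, independently of the nucleus, so that $e(F_N)\le C\,W e^{-\pi\sqrt{N/2}}$ with an absolute constant $C$.*

The proof is in Appendix B.

## IV. Light, heavy and intermediate neutrino masses

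### A. Isotope-independent parameters

We now fix the same $\Lambda$ and $\mu_j$ for all isotopes. Let $M_\alpha$, with $\alpha=0,1,\dots,N,\infty$, denote the inputs. Then $F_N=\sum_\alpha w_\alpha M_\alpha$, with

$$w_j=\ell_j\,\frac{g(m)}{g(\mu_j)},\qquad w_\infty=g(m)\Big(1-\sum_j\ell_j\Big),\qquad w_0=\frac{\Lambda^4}{(m^2+\Lambda^2)^2}-\sum_j\frac{\Lambda^4w_j}{(\mu_j^2+\Lambda^2)^2}.$$

Define the lepton number violating parameters $\eta^{L,R}_\alpha=\sum_k\xi_k^{L,R}w_\alpha(m_k)$, which contain no nuclear input. The half-life becomes

$$[T_{1/2}^{0\nu}]^{-1}\simeq G^{0\nu}g_A^4m_p^2\left(\Big|\sum_\alpha\eta^L_\alpha M_\alpha\Big|^2+\lambda^2\Big|\sum_\alpha\eta^R_\alpha M_\alpha\Big|^2\right).\tag{15}$$

By Eq. (9), each amplitude satisfies

$$\Big|\mathcal A-\sum_\alpha\eta_\alpha M_\alpha\Big|\le\sum_k|\xi_k|\,|\epsilon(m_k)|\,\bar E(m_k).\tag{16}$$

Equation (15) replaces the single parameter $\eta_{\nu N}$ of Ref. [2] and needs no averaging over isotopes. Two neutrino spectra with the same $\eta_\alpha$ are indistinguishable in all isotopes at once, up to the error (16).

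### B. When isotopes are degenerate

For isotopes $X$ and $Y$ and a constant $r$, the difference $d=M^X-rM^Y$ again has the form (5). Equation (16) therefore gives

$$\Big|\mathcal A^X-r\mathcal A^Y-\sum_\alpha\eta_\alpha d_\alpha\Big|\le\sum_k|\xi_k|\,|\epsilon(m_k)|\,\bar E_d(m_k),\tag{17}$$

where $\bar E_d$ is built from $\sigma^X-r\sigma^Y$. If all $N+2$ numbers $d_\alpha$ vanish, then $\mathcal A^X=r\mathcal A^Y$ for every spectrum, to the stated accuracy. If one of them does not vanish, a single neutrino at the corresponding mass violates this relation.

Equality of $\langle p^2\rangle$ gives only $d_0=d_\infty=0$. This makes the light and heavy limits degenerate, as found in Ref. [2], but it does not imply degeneracy at intermediate masses. To see this, take

$$M(m)=\frac{M_0}{1+c\,m/\Lambda+m^2/\Lambda^2},\qquad c>0.$$

By Eq. (B1) this is an NME with $\Delta=0$ and $\varphi(p)\propto[(\Lambda^2-p^2)^2+c^2\Lambda^2p^2]^{-1}$. The fit (1) is of this type, so its $\sigma$ is positive whenever $M(0)$ is. All these functions have the same $M_0$ and $M_\infty$. Yet two of them have the ratio $(2+c_Y)/(2+c_X)$ at $m=\Lambda$, which can be any positive number.

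### C. Seesaw cancellations

In the type-I seesaw $\sum_k\xi_k^L=0$ [5]. If the active masses are negligible in the NME, a sterile neutrino then enters through $M(0)-M(m)$. This is where the monopole fails most badly [6].

Let $\sigma\ge0$ and $\langle p^2\rangle\le2\Lambda^2$. For $\Lambda=200$ MeV the second condition holds for every value tabulated in Ref. [2]. Then $F_0(m)\le M_0$, so $E(m)\le M(0)-M(m)$, and Eq. (9) gives

$$\left|\frac{F_N(0)-F_N(m)}{M(0)-M(m)}-1\right|\le|\epsilon(m)|.\tag{18}$$

Table I thus bounds the relative error of the difference itself, however strong the cancellation.

A pseudo-Dirac pair probes the slope of $M$ instead. The logarithmic derivative of $g(m)/(Q^2+m^2)$ with respect to $m$ lies between $-4$ and $2$. Differentiating Eq. (8) therefore gives, for $\sigma$ of any sign,

$$|m\,(F_N-M)'|\le\big(|m\,\epsilon'(m)|+4|\epsilon(m)|\big)\,\bar E(m).$$

## V. Conclusions

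We have extended the monopole interpolation to a convergent sequence of formulas whose error is known exactly for every NME of the form (3). In a mass interval the gain over the monopole is the best that any formula with as many continuous parameters can guarantee. On the whole axis the error is optimal up to a constant factor. The half-life depends on $N+2$ isotope-independent parameters per chirality, and the degeneracy of two isotopes for arbitrary spectra can be tested at $N+2$ masses.

These bounds concern the mass dependence within a given nuclear calculation, and do not reduce the uncertainty of that calculation. We have not evaluated $M(\mu_j)$ or $\bar E$ for any nucleus. Hard-neutrino exchange [8] lies outside Eq. (3). Results 1 and 2 extend to the full amplitude provided that it has a Euclidean representation (5).

## Appendix A: The lower bound in a mass interval

We set $\Lambda=1$. We first prove an inequality for a Cauchy matrix, and then construct two NMEs that a given formula cannot tell apart.

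**A matrix inequality.** Take the reference masses (11), so that $\epsilon(t_k)=(-1)^k\epsilon_N$. The phase $\theta$ increases from $0$ to $N\pi$. Hence there are points $0=Q_0<\dots<Q_N=\infty$ with $\cos\theta(Q_i)=(-1)^i$. Put

$$H(m,Q)=\frac{1+Q^2}{m^2+Q^2},\qquad H(m,\infty)=1,\qquad C_{ki}=H(t_k,Q_i).$$

Cauchy's determinant formula reads

$$\det\frac1{x_k+y_i}=\frac{\prod_{k<l}(x_l-x_k)(y_l-y_k)}{\prod_{k,i}(x_k+y_i)}.$$

It shows that every minor of $H$ with increasing arguments is positive, including the limit $Q_N\to\infty$. By Cramer's rule, $(-1)^{i+k}(C^{-1})_{ik}>0$. Likewise, the $N\times(N+1)$ matrix $H(\mu_j,Q_i)$ has a null vector with components $(-1)^iu_i$, where all $u_i>0$.

Evaluate Eq. (10) at $m=t_k$ and $Q=Q_i$, multiply by $(-1)^iu_i(1+Q_i^2)$, and sum over $i$. The term $i=N$ is understood as a limit. The terms with $\ell_j$ drop out, leaving

$$\sum_iC_{ki}(-1)^iu_i=(-1)^k\epsilon_N(Cu)_k .$$

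Inverting $C$ on the left, we get

$$u=\epsilon_N\,|C^{-1}|\,C\,u,\tag{A1}$$

where absolute values are taken entrywise.

Now suppose that $v\neq0$ satisfies $|Cv|\le\gamma\,C|v|$ entrywise, and let $s=\max_i|v_i|/u_i>0$. By Eq. (A1),

$$|v|\le|C^{-1}||Cv|\le\gamma\,|C^{-1}|\,C\,|v|\le(\gamma s/\epsilon_N)\,u .$$

Thus $s\le\gamma s/\epsilon_N$, that is, $\gamma\ge\epsilon_N$. We have shown that

$$\Gamma(C)\equiv\min_{\sum|v_i|=1}\ \max_k\frac{|(Cv)_k|}{(C|v|)_k}\ge\epsilon_N.\tag{A2}$$

The function $\Gamma$ is continuous on matrices with positive entries. It is unchanged when a column is multiplied by a positive number.

**Two indistinguishable NMEs.** For each $i$, choose a finite $q_i>0$, $q_i\ne1$, close to $Q_i$. Choose also $q_i'$ close to 1, on the opposite side of 1 from $q_i$. Let $\sigma_i$ consist of point masses at $q=q_i$ and $q=q_i'$, with weights $n_iq^2/|1-q^2|$.

Then $\int(Q^{-2}-1)\,d\sigma_i=0$, so we can fix $n_i>0$ to make $M_0=M_\infty=1$. By Eq. (6), the monopole error $E_i$ of this measure is given by

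$$\widetilde C_{ki}\equiv\frac{E_i(t_k)}{g(t_k)}=n_i\left[\frac{|1-q_i^2|}{t_k^2+q_i^2}+\frac{|1-q_i'^2|}{t_k^2+q_i'^2}\right].$$

Take first $q_i$ close enough to $Q_i$, and then $q_i'$ close enough to 1. Up to positive column factors, $\widetilde C$ is then arbitrarily close to $C$.

Let $\sigma_*$ be the unit point mass at $Q=1$, for which $E=0$. For $v$ on the sphere $\sum_{i=0}^N|v_i|=1$, put $v_i^\pm=\max(\pm v_i,0)$ and

$$\sigma_v=\sum_iv_i^+\sigma_i+\Big(1-\sum_iv_i^+\Big)\sigma_* .$$

These measures are positive, depend continuously on $v$, and have $M_0=M_\infty=1$. Their monopole errors satisfy $E_v(t_k)=g(t_k)(\widetilde Cv^+)_k$.

The Borsuk–Ulam theorem states that a continuous map from an $N$-dimensional sphere to $\mathbb R^N$ takes equal values at some pair of antipodal points. Hence there is a $v$ for which $\sigma_v$ and $\sigma_{-v}$ have the same $c_1,\dots,c_N$, and so the same $G$. They also have the same $F_0$. The assumed bound on $G$ and the triangle inequality give

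$$|E_v-E_{-v}|\le\gamma\,(E_v+E_{-v})\quad\text{on }[a,b].$$

At the points $t_k$ this reads $|\widetilde Cv|\le\gamma\,\widetilde C|v|$, so $\gamma\ge\Gamma(\widetilde C)$. Letting the rescaled $\widetilde C$ tend to $C$ and using Eq. (A2) proves Result 2.

## Appendix B: Bounds on the whole mass axis

**Upper bound.** We again set $\Lambda=1$. Let $\widetilde M$ be the NME (3) with $|\varphi_n|$ in place of $\varphi_n$. Its measure dominates $|\sigma|$. Using $(Q^2-1)^2\le1+Q^4$ in Eq. (6), we find

$$(1+m^2)^2\bar E(m)\le\big[\widetilde M_0-\widetilde M(m)\big]+m^2\big[\widetilde M_\infty-m^2\widetilde M(m)\big].$$

For $0\le\Delta\le1$ we have

$$\frac1{p(p+\Delta)}-\frac1{\omega(\omega+\Delta)}\le\frac{m^2}{p^2\omega^2},\qquad 1-\frac{m^2}{\omega(\omega+\Delta)}\le\frac{p^2}{\omega^2}+\frac1{1+m}.$$

The first inequality holds because the derivative of $1/[\omega(\omega+\Delta)]$ is at most $2/\omega^3$ in modulus. The second holds because its left side equals $p^2/[\omega(\omega+\Delta)]+\Delta/(\omega+\Delta)$. With Eq. (4), the two brackets obey

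$$\widetilde M_0-\widetilde M\le W\int_0^\infty\frac{m^2\,dp}{(1+p^2)(p^2+m^2)}=\frac{\pi Wm}{2(1+m)},$$

$$\widetilde M_\infty-m^2\widetilde M\le W\int_0^\infty\left[\frac{p^2}{(1+p^2)(p^2+m^2)}+\frac{p^2}{(1+m)(1+p^2)^2}\right]dp=\frac{3\pi W}{4(1+m)}.$$

Therefore $(1+m^2)^2\bar E\le3\pi Wm/4$, and Eq. (9) gives Eq. (14).

We now use Ganelius' inequality [16], in the form proved in Sec. 4.3 and the appendix of Ref. [13]. There is a constant $C_0$ such that, for all large $n$, explicit points $a_1,\dots,a_n\in(0,1)$ satisfy

$$\max_{0\le s\le1}\ s\prod_{k=1}^n\left|\frac{s-a_k}{s+a_k}\right|\le C_0\,e^{-\pi\sqrt n}.$$

By continuity the points may be taken distinct. Put $n=\lfloor N/2\rfloor$ and use the reference masses $a_k$ and $1/a_k$, adding the mass 1 if $N$ is odd. Every factor of $B$ has modulus at most one, so $\min(m,1/m)\,|B(m)|\le C_0e^{-\pi\sqrt n}$ for all $m>0$. Since $|\epsilon|\le2|B|$, Eq. (14) gives $e(F_N)\le CWe^{-\pi\sqrt{N/2}}$. The finitely many small values of $N$ are absorbed in $C$.

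**Lower bound.** Let $R(m)=O(m^{-2})$ be a real rational function with all its poles in $\mathrm{Re}\,m<0$. Integrating $2zR(z)/(z^2-m^2)$ around the right half-plane gives

$$R(m)=\int_0^\infty\frac{p^2\varphi(p)\,dp}{p^2+m^2},\qquad\varphi(p)=-\frac2{\pi p}\,\mathrm{Im}\,R(ip).\tag{B1}$$

Thus $R$ is an NME with $\Delta=0$.

Let $v=(v_0,\dots,v_N)$ lie on the boundary of the cube $[-1,1]^{N+1}$, which is topologically an $N$-dimensional sphere. With $\zeta=(1-m)/(1+m)$, define Schur's recursion

$$f_{N+1}=0,\qquad f_k=\frac{v_k+\zeta f_{k+1}}{1+v_k\zeta f_{k+1}}\quad(k=N,\dots,0).$$

At the smallest $k$ with $|v_k|=1$ we have $f_k=\pm1$. Each remaining step turns a Blaschke product into one of degree higher by one. Hence $f_0$ is a real rational function and, up to a constant phase, a product of at most $N$ factors $(m-z)/(m+\bar z)$ with $\mathrm{Re}\,z>0$. By induction, $f_0$ is odd in $v$. Define

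$$M_v(m)=\frac{\pi W}2\,\frac{m\,f_0(m)}{(1+m)^4}.$$

Since $|f_0(ip)|=1$, Eq. (B1) gives $|\varphi_v(p)|\le W/(1+p^2)^2$. Thus $M_v\in\mathcal C$, and its light and heavy limits vanish.

For fixed $v$, the denominators in the recursion vanish at only finitely many points $m=ip$. At all other $p$, the value $\varphi_v(p)$ is continuous in $v$. By dominated convergence, $M_v$ depends continuously on $v$ in the norm (5).

The Borsuk–Ulam theorem now supplies a $v$ for which $M_v$ and $M_{-v}=-M_v$ have the same $G$. At each $m$, the error is at least $|M_v(m)|$ for one of the two. Putting $m=e^t$, we obtain

$$e(G)\ge\sup_m\,(1+m^2)|M_v(m)|\ge\frac{\pi W}{16}\,\sup_t\,e^{-|t|}\,|f_0(e^t)|.$$

The last step is Newman's averaging argument [17]. For $m>0$ and $\mathrm{Re}\,z>0$,

$$\left|\frac{m-z}{m+\bar z}\right|\ge\left|\frac{m-|z|}{m+|z|}\right|=\left|\tanh\frac{t-\ln|z|}2\right|,\qquad\int_{-\infty}^\infty\ln\Big|\tanh\frac t2\Big|\,dt=-\frac{\pi^2}2 .$$

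The mean of $\ln(e^{-|t|}|f_0|)$ over $|t|\le L$ is therefore at least $-L/2-N\pi^2/(4L)$. For $L=\pi\sqrt{N/2}$ this equals $-L$, which proves Eq. (13).
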